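\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\TV}{d_{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{The number of edges between nodes of growing degrees\\ in directed scale-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the directed preferential attachment graph of Bollob\'as, Borgs, Chayes and Riordan with $t$ edges. Let $X(t,d_1,d_2)$ count the edges whose source has out-degree $d_1$ and whose target has in-degree $d_2$. Grechnikov found its expectation and proved concentration for fixed degrees. We let the degrees depend on $t$ arbitrarily. First, we prove the asymptotic formula for the expectation with a uniform remainder, in the optimal range of degrees. Then we approximate the law of $X$ in total variation by an explicit compound Poisson law, uniformly in $t$. It follows that $X$ is concentrated if and only if its expectation and the expected numbers of possible sources and targets all tend to infinity. In the whole of this range $X$ is asymptotically normal.
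\end{abstract}

\section{Introduction}
A large network such as the Web is usually described first by how many nodes have each degree, and next by how nodes of different degrees are linked. Barab\'asi and Albert \cite{BA} proposed preferential attachment to explain the power laws observed for the first statistic. A rigorous analysis was given in \cite{BRST}. Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR} introduced a directed model in which both in-degrees and out-degrees follow power laws.

Grechnikov \cite{G} studied both statistics in the directed model. His results on vertices cover all degrees, but those on edges require fixed degrees. For the undirected Buckley--Osthus model he had earlier obtained the expected edge counts with a uniform remainder $O(1)$, and a deviation bound of order $(d_1+d_2)\sqrt t$ \cite{G2}. Such a bound gives no concentration once the expectation falls below $\sqrt t$.

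Later, Wang and Resnick treated directed models further, proving asymptotic normality of vertex counts for fixed degrees \cite{WR} and studying degree growth and tail estimation \cite{WR2}. For undirected models, edge counts with fixed degrees appear in \cite{LH}, and average degrees of neighbours in \cite{KO,HW}. We know of no published extension of the edge theorems of \cite{G} to growing degrees. This paper gives one for the whole range.

Several ideas are borrowed. Exposing vertices from the youngest to the oldest is a form of the P\'olya urn representation \cite{BBCS,BO}. Negative binomial approximation of degrees appears in \cite{R}, and size-biasing of these urns in \cite{PRR}. Conditioning on degrees to obtain a uniform allocation is familiar for a fixed vertex set; see \cite{JW}. For fixed degrees we follow the martingale approach of \cite{RS,WR}. We also use the theory of strongly Rayleigh measures \cite{BBL}.

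\section{The model and formulation of results}
The parameters are $\alpha,\beta,\gamma\ge0$ with sum $1$, numbers $\delta_{in},\delta_{out}\ge0$, and a nonempty initial graph with edges $1,\dots,t_0$. If $\delta_{in}\delta_{out}=0$, we require $t_0\ge1$. The \emph{in-weight} of a vertex is its in-degree plus $\delta_{in}$, and its \emph{out-weight} is its out-degree plus $\delta_{out}$. Step $s>t_0$ adds edge $s$. Its type is chosen independently of the past.
\begin{itemize}
\item With probability $\alpha$, the source is new and the target is an existing vertex.
\item With probability $\beta$, both ends are existing vertices, chosen independently.
\item With probability $\gamma$, the source is an existing vertex and the target is new.
\end{itemize}
Existing sources are chosen proportionally to out-weight, and existing targets proportionally to in-weight. Put
$$a=\frac{1-\alpha}{1+\delta_{out}(\alpha+\gamma)},\qquad b=\frac{1-\gamma}{1+\delta_{in}(\alpha+\gamma)}.$$
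We assume only that $0<a<1$ and $0<b<1$, which excludes the degenerate degree sequences. Throughout, $t\ge\max(t_0,1)$ and $d,d_1,d_2\ge2$. Unless stated otherwise, constants in $O$, $\ls$, $\asymp$ depend only on the parameters.

We treat the two \emph{sides} together. Let $(c,\delta,\pi_0,\pi_1)$ be $(a,\delta_{out},\gamma,\alpha)$ on the out-side and $(b,\delta_{in},\alpha,\gamma)$ on the in-side. Put $\bar w=1+\delta(\alpha+\gamma)$, so that $c=(1-\pi_1)/\bar w$. With the rising factorial $\theta^{(k)}=\Gamma(\theta+k)/\Gamma(\theta)$, define
$$\nu_{k,\theta}(x)=\frac{\theta^{(k)}}{k!}x^\theta(1-x)^k,\qquad
f_d=\sum_{i=0}^1\pi_i\int_0^1\nu_{d-i,\delta+i}(z^c)\,dz\asymp d^{-1-1/c}.$$

We begin with the number $n_{in}(t,d)$ of vertices of in-degree $d$ after step $t$. Theorems 1 and 2 of \cite{G} give its expectation with remainder $O(d^{-1+\epsilon})$ and a concentration bound. On the way to the edge counts we obtain the following refinements. They need only $0<b<1$.

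\begin{theorem}\label{t1} $\E n_{in}(t,d)=f^{in}_dt+O(1/d)$.
\end{theorem}
\begin{theorem}\label{t2} $\TV\bigl(n_{in}(t,d),\Po(f^{in}_dt)\bigr)=O(d^{-1/2})$.
\end{theorem}

Our main subject is the number $X=X(t,d_1,d_2)$ of edges, other than loops, from a vertex of out-degree $d_1$ to a vertex of in-degree $d_2$. Theorems 3 and 4 of \cite{G} assume that $d_1,d_2$ are fixed and that all five numerical parameters are positive. They state that $\E X=c_Xt+O_{d_1,d_2}(1)$ and that $|X-\E X|<\sqrt t\ln t$ with high probability.

On each side define
$$\phi_0(u)=\nu_{d-1,\delta+1}(u^c),\qquad
\phi_1(u)=\frac{u^{c-1}}{\bar w}\sum_{i=0}^1\pi_i(\delta+i)\int_0^uz^{-c}\nu_{d-1-i,\delta+i+1}(z^c)\,dz.$$
Taking $d=d_1$ on the out-side and $d=d_2$ on the in-side, let
$$c_X=\int_0^1\bigl(\alpha\phi_0^{out}\phi_1^{in}+\beta\phi_1^{out}\phi_1^{in}+\gamma\phi_1^{out}\phi_0^{in}\bigr)du,\qquad
\mu=c_Xt,\quad n_1=f^{out}_{d_1}t,\quad n_2=f^{in}_{d_2}t.$$
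Put $M_1=d_1^{1/a}$, $M_2=d_2^{1/b}$, $M_0=\min(M_1,M_2)$ and $M=\max(M_1,M_2)$. For $x\ge1$ let
$$\eps(x)=\begin{cases}x^{-1}(1+\ln x),&a+b=1\text{ and }\beta>0,\\ x^{-\min(1,a+b)},&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{t3} For all $t,d_1,d_2$,
$$\E X=c_Xt+O\bigl(\eps(\min(M_0,t))\bigr),\qquad c_X\asymp\eps(M_0)/M.$$
In particular, $\E X=c_Xt\,(1+O(M/t))$ when $d_1\le t^a$ and $d_2\le t^b$. There is a constant $C_0$ such that, for all large $t$ and all $d_1\le t^a$, some $d_2\in[C_0t^b,2C_0t^b]$ has $\E X\le c_Xt/2$.
\end{theorem}

The last assertion shows that both the remainder, as a function of $M_0$, and the range $M=o(t)$ for $\E X\sim c_Xt$ are optimal. Our $c_X$ agrees with that of \cite{G}, since both equal $\lim\E X/t$.

\begin{theorem}\label{t4} Let $M_1\le M_2$, $q=c_X/(d_2f^{in}_{d_2})$ and $\Pi\sim\Po(n_2)$. Then $0<q<1$ and, for all $t$,
$$\TV\bigl(X,\Bin(d_2\Pi,q)\bigr)=O(M^{-\kappa}),\qquad \kappa=\tfrac15\min(a,b,1-a,1-b).$$
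If $M_1\ge M_2$, the same holds with the sides exchanged.
\end{theorem}

We do not claim that the exponent $\kappa$ is optimal.

\begin{theorem}\label{t5} Let $t\to\infty$, let $d_1,d_2$ depend on $t$ arbitrarily, and put $\Theta=\min(\mu,n_1,n_2)$.
\begin{enumerate}
\item $X/\mu\to1$ in probability if and only if $\Theta\to\infty$. Also, $\Pr(X=0)\to1$ if and only if $\Theta\to0$.
\item If $\Theta\to\infty$ and $\max(d_1,d_2)\to\infty$, then
$$\frac{X-\mu}{\sqrt{\mu+\mu^2/n_1+\mu^2/n_2}}\Rightarrow\mathcal N(0,1).$$
\item If $d_1,d_2$ are fixed, then $(X-\mu)/\sqrt t\Rightarrow\mathcal N(0,\sigma^2)$ for some $\sigma=\sigma(d_1,d_2)>0$.
\end{enumerate}
\end{theorem}

For example, when $a+b>1$, concentration holds exactly when $d_1^{1+1/a}$, $d_2^{1+1/b}$ and $d_1^{1/a}d_2^{1/b}$ are all $o(t)$. Theorem \ref{t4} also describes the boundary of the range. Let $M_1\le M_2$, let $\mu_*,n_*\in(0,\infty)$, and let $\Pi_*\sim\Po(n_*)$.
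\begin{itemize}
\item If $\mu\to\mu_*$ and $n_2\to\infty$, then $X\Rightarrow\Po(\mu_*)$.
\item If $\mu\to\mu_*$ and $n_2\to n_*$, then $X\Rightarrow\Po(\mu_*\Pi_*/n_*)$, the Neyman type A law.
\item If $\mu\to\infty$ and $n_2\to n_*$, then $X/\mu\Rightarrow\Pi_*/n_*$.
\end{itemize}

\section{Expected number of vertices}\label{s3}
In this section and the next we work on one side. The \emph{end} of an edge is its source or target accordingly, and \emph{final degree} means degree after step $t$.

Let $\omega=(\omega_s)$ be the sequence of types. Put $\chi_s=1$ if step $s$ chooses an existing end, and $\chi_s=0$ if the end is new or $s\le t_0$. The total weight $W_s\asymp s$ after step $s$ is determined by $\omega$. Hence \emph{the two sides are independent given $\omega$}.

Let $\tau_0>t_0$ be a large constant. A vertex is \emph{late} if it is born after step $\tau_0$, and \emph{early} otherwise. Theorems \ref{t1}--\ref{t4} are trivial for bounded $t$, apart from the assertions about $c_X$ and $q$, which do not involve $t$. So we assume $t>\tau_0$.

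We write $Y=O_*(y)$ if $\|Y\|_r\le C_ry$ for each fixed $r$, provided $\tau_0$ is large enough in terms of $r$. Such bounds can be added and multiplied, by the inequalities of Minkowski and H\"older. Only finitely many $r$ are needed, so one $\tau_0$ serves throughout.

\subsection{Urns}
Put $L=\delta+1+6/c$ and $\Lambda_{k,\theta}(x)=(k+1)^{\theta-1}x^\theta(1+kx)^{-L}$. We use this function for positive $\theta\in\{\delta,\dots,\delta+3\}$. Clearly $\Lambda(xe^z)\le e^{C|z|}\Lambda(x)$. For $0<x\le1$, differentiation and $(1-x)^k\le e^{-kx}$ give
\begin{equation}\label{der}
|(x\partial_x)^j\nu|\ls\Lambda\ls\frac1{k+1}\quad(j=0,1,2),\qquad |x\partial_x\sqrt\nu|\ls\sqrt\Lambda\quad(k\ge2).
\end{equation}
Call $Y>0$ \emph{$\tau$-close} to $y$ if $|\E\ln(Y/y)|\le C/\tau$ and $\E\exp(\sqrt\tau\,|\ln(Y/y)|/C)\le C$. This relation is preserved by products and quotients. Suppose that $Y_1,Y_2$ are $\tau$-close to $y_1,y_2$, that $Y_2,y_2\le1$, and that $\tau$ is large. Taylor's formula in the logarithms and \eqref{der} give
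\begin{equation}\label{tay}
\begin{gathered}
Y_1\Lambda(Y_2)=O_*(y_1\Lambda(y_2)),\qquad Y_1\nu(Y_2)-y_1\nu(y_2)=O_*\bigl(y_1\Lambda(y_2)/\sqrt\tau\bigr),\\
|\E Y_1\nu(Y_2)-y_1\nu(y_2)|\ls y_1\Lambda(y_2)/\tau,\qquad
\sqrt{\nu(Y_2)}-\sqrt{\nu(y_2)}=O_*\bigl(\sqrt{\Lambda(y_2)/\tau}\bigr),
\end{gathered}
\end{equation}
where the last bound requires $k\ge2$.

An \emph{urn} is given by numbers $0<\theta\le W$ and finitely many denominators with $w_1\ge W$ and $w_{j+1}\ge w_j+1$. Its weight starts at $\theta$. At draw $j$, a weight $x$ increases by one with probability $x/w_j$. Let $G$ be the total gain, and let $K$ be the gain when the starting weight is $W$ instead. Put $V=W-\theta$ and
$$p=\prod_j(1+1/w_j)^{-1},\qquad B_{k,\theta}(K,W)=\binom Kk\frac{\theta^{(k)}V^{(K-k)}}{W^{(K)}}.$$

\begin{lemma}\label{urn}
(a) $\Pr(G=k)=\E B_{k,\theta}(K,W)$. For integers $j>-\theta$ we have $\E(\theta+G)^j\le\theta^{(j)}p^{-j}$.

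(b) Draw $j$ succeeds with probability $\frac\theta{w_j}\prod_{i<j}(1+1/w_i)$. Given this, the other draws form an urn with parameters $\theta+1$, $W+1$ and denominators $w_1+1,\dots,w_{j-1}+1,w_{j+1},\dots$. Its value of $p$ lies between $p$ and $pe^{O(1/W)}$.

(c) If $\theta\ge1$ and $V\ge1$, then $\Pr(G=k)\le4p$.

(d) Let $\theta$ be as in \eqref{der}, let $W$ be large, and put $x=W/(W+K)$. Then $x$ is $W$-close to $p$, and
$$B_{k,\theta}(K,W)=\nu_{k,\theta}(x)+O(\Lambda_{k,\theta}(x)/W),\qquad \Pr(G=k)=\nu_{k,\theta}(p)+O(\Lambda_{k,\theta}(p)/W).$$
\end{lemma}
\begin{proof}
(a) Split the starting weight $W$ into two colours of weights $\theta$ and $V$. Given the $K$ successful draws, each colouring of them that uses the first colour $k$ times has probability $\theta^{(k)}V^{(K-k)}/W^{(K)}$. Next, a draw with denominator $w$ multiplies the expectation of $x^{(j)}$ by $1+j/w\le(1+1/w)^j$, and $x^j\le x^{(j)}$.

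(b) Compare a sequence of outcomes that succeeds at draw $j$ with the corresponding sequence in the new urn. The numerators for failures agree. Those for successes differ by the factor $\theta$. The denominators give the remaining factor. The bound on $p$ follows from $\ln\frac{1+1/w_i}{1+1/(w_i+1)}\le\frac1{w_i}-\frac1{w_i+1}$.

(c) Splitting the beta integral at $y$ gives $\mathrm B(\theta,V)\ge y^{\theta-1}(1-y)^{V-1}/W$. So the $\mathrm{Beta}(\theta,V)$ density is at most $W$. Since $B_{k,\theta}$ is a binomial probability integrated against this density,
$$B_{k,\theta}(K,W)\le\min\bigl(1,W/(K+1)\bigr)\le2W/(W+K).$$
By (a), $\E(W+K)^{-1}\le p/(W-1)$.

(d) By (a), $\E(x/p)^j\le e^{2j^2/W}$ for integers $|j|\le W/2$. Closeness follows from $j=\pm1$, with Jensen's inequality, and $j=\pm\lfloor\sqrt W\rfloor$. The first formula is trivial for $K=0$. Otherwise let $z=(V-1)/(V-1+K)=x(1+O(1/W))$. Stirling's formula gives
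$$B_{k,\theta}(K,W)=\frac{\theta^{(k)}}{k!}z^\theta(1+O(1/W))\,P,\qquad P=\prod_{i<k}\frac{K-i}{V-1+K-i},$$
with $P=0$ for $k>K$. The $i$th factor is at most $1-z$, and for $i\le K/2$ it is at least $(1-z)(1-2iz/K)$. If $k>K/2$, then $8k^2z/K\ge2Kz\ge1$. In all cases,
$$0\le(1-z)^k-P\le\frac{8k^2z}K(1-z)^k=\frac{8(kz)^2(1-z)^{k-1}}{V-1}.$$
With \eqref{der} this proves the first formula. The second follows from (a) and \eqref{tay}.
\end{proof}

Given $\omega$, the weight of a vertex after time $\tau$ is an urn with $W=W_\tau$ and denominators $W_{r-1}$, where $\tau<r\le t$ and $\chi_r=1$. Its value of $p$ is $p_{\tau,t}$, where
$$p_{\tau,s}=\prod_{\tau<r\le s}(1+\chi_r/W_{r-1})^{-1}\gtrsim\tau/s.$$

\begin{lemma}\label{clock}
For $\tau_0\le\tau\le s$, the weight $W_s$ is $s$-close to $\bar ws$, and $p_{\tau,s}$ is $\tau$-close to $(\tau/s)^c$. This remains true given the types of any two steps.
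\end{lemma}
\begin{proof}
We have $\E W_r=\bar wr+O(1)$ and $\Var W_r\ls r$. Hence $\E\ln W_s=\ln(\bar ws)+O(1/s)$ and $\E\ln(1+\chi_r/W_{r-1})=c/r+O(r^{-2})$. Changing $\omega_j$, $j\le s$, changes $\ln W_s$ by $O(1/s)$ and $\ln p_{\tau,s}$ by $O(1/\max(j,\tau))$. Apply the bounded differences inequality.
\end{proof}

\subsection{The degree at the end of one edge}
Let $\theta_0=\delta$ if $\delta>0$, and $\theta_0=1$ otherwise. Put
$$T=td^{-1/c},\quad h_s=s^{c-1}t^{-c},\quad \ell_s=\min(s,\max(T,1)),\quad g_\tau=\min\bigl((\tau/T)^{c\theta_0},(\tau/T)^{-6}\bigr).$$
Let $\theta\in\{\delta,\delta+1\}$ be positive, $\max(0,d-3)\le k\le d$, $0\le j\le2$ and $x=(\tau/t)^c$. Since $d\,x=(\tau/T)^c$,
\begin{equation}\label{env}
\Lambda_{k,\theta+j}(x)\ls d^{j-1}x^jg_\tau,\qquad \Lambda_{k,\delta+1+j}(x)\ls d^jx^{j+1}(1+\tau/T)^{-6}.
\end{equation}
We often use $\sum_{s\le t}h_s\asymp1$ and, for fixed $0\le j\le1$,
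\begin{equation}\label{sum}
\sum_{\tau\le s}\tau^{-j}g_\tau(1+\tau/T)^4\ls\min(s,T)^{1-j}.
\end{equation}
Let $I_s$ indicate that the end of edge $s$ is late and has final degree $d$. Define $I_s^0$ in the same way for early ends.

\begin{lemma}\label{one}
For $1\le s\le t$ we have $\E(I^0_s\mid\omega)=O_*(h_s)$. For $\tau_0<s\le t$,
$$\E(I_s\mid\omega)=\phi_{\chi_s}(s/t)+\Delta_s,\qquad \Delta_s=O_*(h_s\sqrt{\ell_s}),\qquad |\E(\Delta_s\mid\omega_s)|\ls h_s.$$
For real $s\in(0,t]$ we have $\phi_i(s/t)\ls h_s\min(s,T)$ and $|\partial_s\phi_i(s/t)|\ls h_s$. The bounds on $\phi_0$, and on $\Delta_s$ when $\chi_s=0$, hold with an extra factor $(1+s/T)^{-1}$.
\end{lemma}
\begin{proof}
Condition on $\omega_s$. If $\chi_s=0$, Lemma \ref{urn}(d) gives
\begin{equation}\label{new}
\E(I_s\mid\omega)=\nu_{d-1,\delta+1}(p_{s,t})+O(\Lambda_{d-1,\delta+1}(p_{s,t})/s).
\end{equation}
The claims for this case follow from Lemma \ref{clock} and \eqref{der}--\eqref{env}.

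Let $\chi_s=1$. Suppose that step $\tau\in(\tau_0,s)$ creates a vertex of degree $i$ and weight $\theta=\delta+i>0$. By Lemma \ref{urn}(b),(d), given $\omega$ this vertex is the end of $s$ and has final degree $d$ with probability
\begin{equation}\label{old}
A_{\tau,s}=\frac{\theta}{W_{s-1}p_{\tau,s-1}}\Bigl(\nu_{d-1-i,\theta+1}(p_{\tau,t})+O(\Lambda_{d-1-i,\theta+1}(p_{\tau,t})/\tau)\Bigr).
\end{equation}
Put $\bar A_{\tau,s}=\frac\theta{\bar ws}(s/\tau)^c\nu_{d-1-i,\theta+1}((\tau/t)^c)$. For other steps $\tau$, set both quantities to zero. By \eqref{tay} and \eqref{env},
$$\bar A_{\tau,s}\ls h_sg_\tau,\qquad A_{\tau,s}-\bar A_{\tau,s}=O_*(h_sg_\tau/\sqrt\tau),\qquad |\E(A_{\tau,s}-\bar A_{\tau,s}\mid\omega_\tau,\omega_s)|\ls h_sg_\tau/\tau.$$
By \eqref{sum}, these errors sum to the required bounds. The $\bar A_{\tau,s}$ are independent for different $\tau$, so their sum is within $O_*(h_s\sqrt{\ell_s})$ of its mean. This mean is a Riemann sum for $\phi_1(s/t)$. Its error is $O(h_s)$, because the summand is $O(h_sg_\tau)$ and has $\tau$-derivative $O(h_sg_\tau/\tau)$. The bound on the summand also gives both bounds on $\phi_1$.

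For early ends, let $\tau\ge\tau_0$ be determined by $\omega$. Consider the vertices present at time $\tau$ whose complement then has weight at least $1$. We claim that
\begin{equation}\label{crude}
\Pr(\text{the end of $s$ is such a vertex and has final degree }d\mid\omega)\ls\tau p_{s,t}/s.
\end{equation}
For $s>\tau$, sum Lemma \ref{urn}(b),(c) over these vertices to get $O(W_\tau p_{\tau,t}/(W_{s-1}p_{\tau,s-1}))$. For $s\le\tau\le t$, the end has weight at least $1$, and Lemma \ref{urn}(c) gives $4p_{\tau,t}=4p_{s,t}/p_{s,\tau}$. For $\tau>t$, the right side is bounded below. This proves \eqref{crude}.

Take for $\tau$ the first time at which the initial weights of late vertices sum to at least $1$. It has exponential tails, since $c<1$ means $\pi_1+\delta(\alpha+\gamma)>0$. So the bound in \eqref{crude} is $O_*(h_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We have $d\,n_{in}(t,d)=\sum_s(I_s+I_s^0)$. By Lemma \ref{one}, its expectation is
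$$t\int_0^1\bigl(\pi_1\phi_0+(1-\pi_1)\phi_1\bigr)du+O(1).$$
Change the order of integration and use $\theta(1-x)\nu_{k-1,\theta+1}(x)=kx\,\nu_{k,\theta}(x)$. The integral equals $d\,f_d$.
\end{proof}

\section{Distribution of the number of vertices}\label{s4}
We expose the late vertices from the youngest to the oldest. Let $\mathcal F_\tau$ be generated by $\omega$, the whole of the other side, and the edge sets on this side of the vertices born after $\tau$. It determines the set $R_\tau$ of edges $s\in(\tau,t]$ whose end was born by time $\tau$. Put $K_\tau=|R_\tau|$.

Suppose that step $\tau>\tau_0$ creates a vertex of degree $i_\tau=1-\chi_\tau$ and weight $\theta=\delta+i_\tau>0$. Let $G_\tau$ be its gain and put $k_\tau=d-i_\tau$. The choices of younger vertices do not depend on how $R_\tau$ is shared among the older ones. So, as in Lemma \ref{urn}(a), given $\mathcal F_\tau$ the gain has law $B_{\cdot,\theta}(K_\tau,W_\tau)$. Given also $G_\tau$, the edges gained form a uniform subset of $R_\tau$. Define
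$$\xi_\tau=\mathbf 1\{G_\tau=k_\tau\},\qquad P_\tau=\E(\xi_\tau\mid\mathcal F_\tau)=B_{k_\tau,\theta}(K_\tau,W_\tau),\qquad \bar P_\tau=\nu_{k_\tau,\theta}((\tau/t)^c).$$
For all other steps put $G_\tau=\xi_\tau=P_\tau=\bar P_\tau=0$. We use the convention $0/0=0$. Note that, for $K_\tau\ge1$,
\begin{equation}\label{bias}
k_\tau P_\tau/K_\tau=\frac\theta{W_\tau}B_{k_\tau-1,\theta+1}(K_\tau-1,W_\tau+1).
\end{equation}
By Lemmas \ref{urn}(d) and \ref{clock}, $W_\tau/(W_\tau+K_\tau)$ is $\tau$-close to $(\tau/t)^c$. Hence \eqref{tay} and \eqref{env} give
\begin{equation}\label{P}
\bar P_\tau\ls g_\tau/d,\qquad P_\tau-\bar P_\tau=O_*\bigl(g_\tau/(d\sqrt\tau)\bigr),\qquad k_\tau P_\tau/K_\tau=O_*(h_\tau g_\tau).
\end{equation}
Put $N=\sum\xi_\tau$ and $n=f_dt\asymp T/d$. By the proof of Theorem \ref{t1}, $\E N=n+O(1/d)$, and some early vertex has final degree $d$ with probability $O(1/d)$.

\begin{lemma}\label{ind}
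(a) If $z_\tau$ depends only on $\omega_\tau$ and $|z_\tau|\le(1+\tau/T)^2$, then $\E\sum\xi_\tau|z_\tau|\ls n$ and $\Var\sum\xi_\tau z_\tau\ls n$.

(b) There is a coupling in which $(\xi_\tau)=(\bar\xi_\tau)$ with probability $1-O(d^{-1/2})$. Here, given $\omega$ and the other side, the $\bar\xi_\tau$ are independent indicators with means $\bar P_\tau$.
\end{lemma}
\begin{proof}
(a) The first bound follows from \eqref{P} and \eqref{sum}. For the second, write $\xi_\tau=(\xi_\tau-P_\tau)+(P_\tau-\bar P_\tau)+\bar P_\tau$. The first terms are martingale differences and contribute variance $O(T/d)$. The second terms contribute $O(\sqrt T/d)$ in $L^2$. The third terms are independent and contribute variance $O(T/d^2)$.

(b) We may assume that $d$ is large. Put $v_\tau=g_\tau/(d\tau)$ and $\tilde P_\tau=\bar P_\tau+v_\tau\le1/2$. Then $\sum v_\tau\ls1/d$. By Lemma \ref{urn}(d) and \eqref{tay}, $D=P_\tau^{1/2}-\tilde P_\tau^{1/2}=O_*(\sqrt{v_\tau})$. The relative entropy of an indicator with mean $P_\tau$ with respect to one with mean $\tilde P_\tau$ is at most
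$$2(P_\tau-\tilde P_\tau)^2/\tilde P_\tau\ls D^2+D^4/v_\tau.$$
This has expectation $O(v_\tau)$. The chain rule, convexity of relative entropy and Pinsker's inequality give the claim with means $\tilde P_\tau$. Changing the means to $\bar P_\tau$ costs at most $\sum v_\tau$.
\end{proof}

We use two standard bounds. If $S$ is a sum of independent indicators with $\E S=m$ and $\Var S=m-e$, then
\begin{equation}\label{BH}
\TV(S,\Po(m))\le\frac e{\max(1,m)},\qquad \TV(\Po(m),\Po(m'))\le\frac{|m-m'|}{\sqrt{m'}}.
\end{equation}
The first is from \cite{BH}; here $e$ is the sum of the squared means. The second follows from Pinsker's inequality.

\begin{proof}[Proof of Theorem \ref{t2}]
Since $\bar P_\tau$ depends only on $\omega_\tau$, the $\bar\xi_\tau$ are also independent unconditionally. Their means are $O(1/d)$. These means form a Riemann sum for $n$, with error $O(1/d)$ by \eqref{der} and \eqref{env}. Apply \eqref{BH} and Lemma \ref{ind}(b).
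\end{proof}

\section{Expected number of edges}\label{s5}
From now on, symbols from Sections \ref{s3} and \ref{s4} refer to the in-side with $d=d_2$. With a hat they refer to the out-side with degree $d_1$. For $1\le x\le t$,
\begin{equation}\label{J}
J(x):=\sum_{s\le t}\hat h_sh_s\min(s,t/x)\asymp\int_0^1u^{a+b-2}\min(u,1/x)\,du.
\end{equation}
This has order $x^{-\min(1,a+b)}$, multiplied by $1+\ln x$ if $a+b=1$. The logarithm disappears if the summand has an extra factor $(1+sx/t)^{-1}$.

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{The remainder.} Let $X^*=\sum_s\hat I_sI_s$ and $x=\min(M_0,t)$. For $s>\tau_0$, conditional independence and Lemma \ref{one} give
$$\E\hat I_sI_s=\E\,\hat\phi_{\hat\chi_s}(s/t)\phi_{\chi_s}(s/t)+O\bigl(\hat h_sh_s(\hat\ell_s+\ell_s)\bigr).$$
Here the terms linear in $\Delta_s$ or $\hat\Delta_s$ are estimated by conditioning on $\omega_s$. Replacing the sum of the main terms by the integral $c_Xt$ gives errors of the same form. So $\E X^*=\mu+O(J(x))$.

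The variables $X$ and $X^*$ differ through early ends and loops. The expected contributions of edge $s$ are
\begin{equation}\label{exc}
O(\hat h_sh_s\ell_s)\text{ for an early source},\quad O(\hat h_sh_s\hat\ell_s)\text{ for an early target},\quad
\sum_{\tau<s}\E\hat A_{\tau,s}A_{\tau,s}\ls\hat h_sh_s\ell_s\text{ for a late loop}.
\end{equation}
They sum to $O(J(x))$, which is $O(\eps(x))$ if $\beta>0$. If $\beta=0$, every step has a new end. By Lemma \ref{one}, every term above then has an extra factor $O((1+sx/t)^{-1})$, and we again get $O(\eps(x))$. The same calculation applies to each type of step separately.

\emph{The order of $c_X$.} The bounds on $\phi_i$ in Lemma \ref{one} and \eqref{J} give $c_X\ls\eps(M_0)/M$. For the lower bound, restrict the integral defining $\phi_1$ to $1/4\le zd^{1/c}\le1/2$. On either side we obtain
$$\phi_1(u)\gtrsim u^{c-1}d^{-1/c}\quad\text{for }ud^{1/c}\ge1/2.$$
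The same bound holds for $\phi_0$ when $1/2\le ud^{1/c}\le1$. Assume $M_1\le M_2$. If $\beta>0$, integrate the $\beta$-term of $c_X$ over $[1/(2M_1),1]$. If $\beta=0$, then $\alpha>0$ and $a+b\le1$, and we integrate the $\alpha$-term over $[1/(2M_1),1/M_1]$. Both give $c_X\gtrsim\eps(M_0)/M$. The $\gamma$-term was not needed.

\emph{Optimality.} Let $D_s$ be the final in-degree of the target of $s$, and fix an integer $j\ge3/b$. By Lemma \ref{urn}(a),(b),
$$\E(D_s^j\mid\omega)\ls p_{s,t}^{-j}+\chi_s\sum_{t_0\le\tau<s}\frac{p_{\tau,t}^{-j}}{s\,p_{\tau,s}}=t^{bj}\bigl(O_*(s^{-3})+\chi_sO_*(t^bh_s)\bigr).$$
Markov's inequality and conditional independence give
$$\sum_{d_2\ge C_0t^b}\E X\ls C_0^{-j}\bigl(t^{-a}+t^b\eps(M_1)\bigr)\ls C_0^{-j}t^b\eps(M_1).$$
For $\beta=0$ we used that $\chi_s=1$ forces a new source. On the other hand, the sum of $c_Xt$ over $C_0t^b\le d_2\le2C_0t^b$ has order $C_0^{1-1/b}t^b\eps(M_1)$. Take $C_0$ large.
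\end{proof}

\section{Distribution of the number of edges}
We condition on all sources and on the in-degrees. The edge count then has the law of a sum of independent indicators, and it remains to estimate its conditional mean and variance.

\subsection{Two preliminary estimates}
\begin{lemma}\label{two}
On either side, for $\tau_0<s<s'\le t$, the positive part of $\Cov(I_s,I_{s'}\mid\omega)$ is $O_*(d\,h_s\ell_sh_{s'})$.
\end{lemma}
\begin{proof}
Suppose first that the two edges have the same end. If it is born at $\tau<s$, apply Lemma \ref{urn}(b) twice, then part (d) and \eqref{env}. The contribution to $\E(I_sI_{s'}\mid\omega)$ is zero if $d<i_\tau+2$, and otherwise
$$O\left(\frac{\Lambda_{d-i_\tau-2,\delta+i_\tau+2}(p_{\tau,t})}{ss'\,p_{\tau,s}\,p_{\tau,s'}}\right)=O_*(d\,h_sh_{s'}g_\tau).$$
If it is born at $s$, the contribution is $O(\Lambda_{d-2,\delta+2}(p_{s,t})/(s'p_{s,s'}))$. By \eqref{env} and \eqref{sum}, the total is $O_*(d\,h_s\ell_sh_{s'})$.

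For distinct ends, condition on $\omega$, on the end $v$ of $s$, and on its set of $d$ edges. At the remaining steps the other vertices are chosen proportionally to weight. So they evolve as before, with at most $d$ draws omitted and denominators reduced by $O(d)$. Put $\tau_1=C_1d$ for a large integer constant $C_1$. For $r\ge\tau\ge\tau_1$, the values $W_r$ and $p_{\tau,r}$ change by factors $e^{O(d/\tau)}$.

By \eqref{der}, the probability \eqref{old} for edge $s'$ changes by $O_*(d\,h_{s'}g_\tau/\tau)$ when $\tau>\tau_1$. Likewise \eqref{new} changes by $O_*(d\,h_{s'})$ when $s'>\tau_1$. Vertices born by time $\tau_1$ contribute $O_*(\tau_1h_{s'})$, by the proof of \eqref{crude} in the reduced process. That proof applies because a vertex of degree at most $d$ has a complement of weight at least $\tau_1-2d\ge1$ there.

Thus the conditional probability that $I_{s'}=1$ with an end other than $v$ is at most $\E(I_{s'}\mid\omega)+O_*(d\,h_{s'})$, where the error bound depends only on $\omega$. Multiply by $\E(I_s\mid\omega)=O_*(h_s\ell_s)$.
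\end{proof}

Put $\psi_s=\hat\phi_{\hat\chi_s}(s/t)$. Let $H_s\ge0$, $s>\tau_0$, be functions of $\omega$ with $H_s=O_*(r_s)$. Lemmas \ref{one} and \ref{two} give
\begin{equation}\label{wt}
\E\Bigl(\sum H_s(\hat I_s-\psi_s)\Bigr)^2\ls\sum r_s^2\hat h_s\hat\ell_s+d_1\Bigl(\sum r_s\hat h_s\hat\ell_s\Bigr)\Bigl(\sum r_s\hat h_s\Bigr).
\end{equation}
The contribution of the $\hat\Delta_s$ is absorbed in the last term by the Cauchy--Schwarz inequality.

\begin{lemma}\label{cmp}
Let $S$ be a sum of independent indicators with mean $m$ and variance $m-e$. For $m'>0$,
$$\TV(S,\Po(m'))\ls\frac{|m-m'|}{\sqrt{m'}}+\frac e{\max(1,m')}.$$
If $m'=rq$ and $q$ is bounded away from $1$, then
$$\TV(S,\Bin(r,q))\ls\frac{|m-m'|}{\sqrt{m'}}+\frac{|e-qm'|}{\max(1,m')}+r^{-1/3}.$$
\end{lemma}
\begin{proof}
We may assume that the right sides are small. Then $\max(1,m)\asymp\max(1,m')$, and \eqref{BH} gives the first bound. For $q\le r^{-1/3}$, apply that bound to both laws. Otherwise $m'\ge r^{2/3}$. Both variances then have order $m'$, and they differ by at most $|m-m'|+|e-qm'|$. By \cite[Theorem 7.1]{CGS}, a sum of independent indicators with variance $v$ is within $O(v^{-1/2})$ in total variation of the normal law with the same mean and variance, rounded to the nearest integer. Two normal laws are within $O(|m-m'|/\sqrt{v'}+|v-v'|/v')$ of each other.
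\end{proof}

\subsection{The proportion of sources with the given degree}
Let $M_1\le M_2=M$. Since $\sum_{d_1}X\le d_2n_{in}(t,d_2)$, the values of $q$ for different $d_1$ sum to at most $1$. By Theorem \ref{t3} they are positive, and bounded below for $d_1=2,3$. Hence $q$ is bounded away from $1$.

We may assume that $M$ is large. If $T<\sqrt d$, then $n\ls d^{-1/2}$, and both variables in Theorem \ref{t4} vanish with probability $1-O(d^{-1/2})$. So assume $T\ge\sqrt d$.

\emph{For the rest of this section, implied constants may include a fixed power of $\ln M$.} It suffices to prove the bound $O(\eta)$, where $\eta=M^{-5\kappa/4}$. Put $\lambda=dq$. By Theorem \ref{t3} and \eqref{J},
\begin{equation}\label{rel}
q\asymp J(M_1),\qquad \mu=\lambda n\asymp qT,\qquad \lambda\gtrsim M^{-a},\qquad q\ls\eta\sqrt\mu,\qquad d^{-1}+d_1J(M)\ls\eta^4.
\end{equation}
Early sources and loops contribute $O(J(M))$ in expectation, by \eqref{exc}. An early target of degree $d$ exists with probability $O(1/d)$. Thus $\Pr(X\ne X^*)\ls\eta$.

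Write $X^*=X_0+X_1$, where $X_i$ counts the edges with $\chi_s=i$. Section \ref{s5} shows that $\E X^*=\mu+O(q)$ and $\E X_1\asymp\mu$. Since $X_0=\sum\xi_\tau i_\tau\hat I_\tau$, Lemma \ref{one} and \eqref{P} give $\E X_0\ls nM^{-a}$.

Let $\mathcal G$ be generated by $\omega$, the out-side and all gains $G_\tau$. Define
$$Q_\tau=\frac1{K_\tau}\E\Bigl(\sum_{s\in R_\tau}\hat I_s\Bigm|\mathcal G\Bigr),\qquad
\bar\psi_s=\frac{\alpha\hat\phi_0(s/t)+\beta\hat\phi_1(s/t)}{\alpha+\beta},\qquad
q_\tau=\frac{\sum_{\tau<s\le t}h_s\bar\psi_s}{\sum_{\tau<s\le t}h_s}.$$
As $\xi_t=0$, only $\tau<t$ matters. With $q^+=q+M^{-a}$ we have
\begin{equation}\label{q}
q_\tau\ls q,\qquad d|q_\tau-q_0|\ls q^+(1+\tau/T)^2\qquad(0\le\tau<t).
\end{equation}
For $\tau\le t/2$ this holds because the denominator has order $1$ and
$$|q_\tau-q_0|\ls\sum_{s\le\tau}h_s(\bar\psi_s+q_0)\ls(\tau/t)^b\bigl((\tau/t)^a+q\bigr).$$
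For $\tau>t/2$, use $\bar\psi_s\ls1/M_1\ls q$ and $d\ls(\tau/T)^b$.

\begin{lemma}\label{dens}
The variable $\mathcal E=\sum\xi_\tau k_\tau|Q_\tau-q_\tau|$ satisfies $\E\mathcal E\ls\eta\sqrt\mu$.
\end{lemma}
\begin{proof}
Fix $\tau$. All sums over $s,s'$ below are within $(\tau,t]$. Put
$$y_s=\hat I_s-q_\tau,\qquad F=\sum_{s\in R_\tau}y_s,\qquad \Omega=W_\tau/p_{\tau,t},\qquad H_s=\chi_sp_{s-1,t}/W_{s-1}.$$
By Lemma \ref{clock}, $\Omega^{\pm1}=O_*(h_\tau^{\mp1})$ and $H_s=\chi_sh_s/\bar w+O_*(h_s/\sqrt s)$. Since $F$ is $\mathcal F_\tau$-measurable, \eqref{P} gives
\begin{equation}\label{F}
\E\,\xi_\tau k_\tau|Q_\tau-q_\tau|\le\E\frac{\xi_\tau k_\tau}{K_\tau}|F|=\E\frac{P_\tau k_\tau}{K_\tau}|F|\ls g_\tau\|F/\Omega\|_2.
\end{equation}
By Lemma \ref{urn}(b), $\Pr(s\in R_\tau\mid\omega)=\Omega H_s$. For $s<s'$ it also gives $\Pr(s,s'\in R_\tau\mid\omega)=\Omega^2H_sH_{s'}\Gamma_s$, where
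$$\Gamma_s=\frac{1+1/W_\tau}{1+1/W_{s-1}}\prod_{\tau<r<s}\Bigl(1-\frac{\chi_r}{(W_{r-1}+1)^2}\Bigr)=\Gamma_t+O(1/s),\qquad0\le\Gamma_t\le2.$$
Conditional independence of the sides now yields
\begin{equation}\label{three}
\E(F/\Omega)^2\ls\E\,\Omega^{-1}\sum H_sy_s^2+\E\Bigl(\sum H_sy_s\Bigr)^2+\sum_{s<s'}\frac{\E H_sH_{s'}|y_sy_{s'}|}s.
\end{equation}
Put $u_s=\hat h_s\hat\ell_s+q$ and $S=h_\tau+d_1\sum h_s\hat h_s$. Then
$$\sum h_su_s\ls q,\qquad\sum h_su_s/s\ls S,\qquad\sum h_s^2u_s\ls qS.$$
By Lemmas \ref{one} and \ref{two}, $\E(|y_s|\mid\omega)=O_*(u_s)$ and $\E(|y_sy_{s'}|\mid\omega)=O_*(u_s(u_{s'}+d_1\hat h_{s'}))$. So the first and third terms of \eqref{three} are $O(qS)$. For the second, write
$$\sum H_sy_s=\sum H_s(\hat I_s-\psi_s)+\sum\Bigl(H_s-\frac{\chi_sh_s}{\bar w}\Bigr)(\psi_s-q_\tau)+\sum\frac{\chi_sh_s}{\bar w}(\psi_s-q_\tau).$$
The first sum has second moment $O(qS)$ by \eqref{wt}. The second has $L^2$ norm $O(\sum h_su_s/\sqrt s)=O(\sqrt{qS})$. The third has mean zero by the definition of $q_\tau$. Its terms are independent, so its variance is $O(\sum h_s^2u_s)$.

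Hence $\|F/\Omega\|_2^2\ls qS$. By \eqref{rel},
$$\tau S\le(1+\tau/T)\bigl(d^{-1}+d_1J(M)\bigr)\ls(1+\tau/T)\eta^2.$$
Summing \eqref{F} with \eqref{sum} gives $\E\mathcal E\ls\eta\sqrt{qT}$.
\end{proof}

\subsection{The conditional law}
A law on $\{0,1\}^r$ is \emph{strongly Rayleigh} if its generating polynomial has no zero with all variables in the open upper half-plane. Point masses have this property. It is preserved when two given coordinates are exchanged with a given probability \cite[Theorem 4.20]{BBL}. Under such a law distinct coordinates have nonpositive covariance. Also, the sum of any set of coordinates has a real-rooted generating polynomial, so it has the law of a sum of independent indicators \cite{BBL}.

\begin{lemma}\label{cond}
Given $\mathcal G$, the variable $X_1$ has the law of a sum of independent indicators. Its conditional mean $m_1$ and variance $m_1-e_1$ satisfy
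$$\E|m_1-\E X_1-\lambda(N-\E N)|\ls\eta\sqrt\mu,\qquad \E|e_1-q\lambda N|\ls\eta\max(1,\mu).$$
\end{lemma}
\begin{proof}
The size $K_\tau$ depends only on $\omega$ and on the gains of younger vertices. So, given $\mathcal G$, the exposure of Section \ref{s4} runs as follows. For $\tau=t,t-1,\dots,\tau_0+1$, make $G_\tau$ uniform draws without replacement from the pool $R_\tau$. Then add edge $\tau$ to the pool if $\chi_\tau=1$. Give edge $s$ the mark $\hat I_s$, and let $\zeta_j$ be the mark obtained in draw $j$. Call a draw \emph{counted} if its vertex has $\xi_\tau=1$. Then $X_1$ is the sum of the $\zeta_j$ over counted draws.

To draw from positions $1,\dots,K$, exchange positions $1$ and $i$ with probability $1/i$, for $i=2,\dots,K$, and then freeze position $1$. The initial marks are fixed by $\mathcal G$. So the final arrangement is strongly Rayleigh, which proves the first claim.

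\emph{The mean.} Each draw at time $\tau$ has mean $Q_\tau$. Thus
$$m_1=dq_0N+\sum\xi_\tau z_\tau+O(\mathcal E),\qquad z_\tau=k_\tau q_\tau-dq_0.$$
By \eqref{q} and Lemma \ref{ind}(a), the middle sum has mean $O(q^+n)$ and standard deviation $O(q^+\sqrt n)$. By \eqref{rel}, $q^+\sqrt n\ls\eta\sqrt\mu$. With Lemma \ref{dens}, this proves the first estimate with $dq_0$ in place of $\lambda$. Now compare the resulting value of $\E m_1$ with $\E X_1=\lambda n+O(q+nM^{-a})$. This gives
\begin{equation}\label{q0}
|dq_0-\lambda|\ls q^++\eta\sqrt\mu/n.
\end{equation}
Since $\E|N-\E N|\ls\min(n,\sqrt n)$, we may replace $dq_0$ by $\lambda$.

\emph{The variance.} Summing over pairs of counted draws,
$$e_1=\sum\xi_\tau k_\tau Q_\tau^2+2\sum_{j<j'}|\Cov(\zeta_j,\zeta_{j'}\mid\mathcal G)|.$$
By Lemma \ref{dens}, \eqref{q} and \eqref{q0}, the first sum differs from $q\lambda N$ by $O(\eta\sqrt\mu+qn)$ in $L^1$. Here $qn=\mu/d$.

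Fix a counted draw $j$ at time $\tau$. Suppose that it is made from $K$ edges, of which $Y$ have mark $1$. Given $\mathcal G$,
$$\Cov(\zeta_j,Y-\zeta_j)=\Var(Y)/K-\Var\zeta_j\ge-Q_\tau.$$
Given also the draws so far, the expected sum of the later counted marks is an affine function of $Y-\zeta_j$. Its slope is the probability that a specified remaining edge is taken by a counted draw. This is at most $k_\tau/K_\tau+\rho_\tau$, where
$$\rho_\tau=\sum_{r<\tau}\xi_r\frac{G_r}{K_r}\prod_{r<r'<\tau}\Bigl(1-\frac{G_{r'}}{K_{r'}}\Bigr).$$
As all covariances are nonpositive, their absolute values sum to at most $\sum\xi_\tau k_\tau Q_\tau(k_\tau/K_\tau+\rho_\tau)$.

By \eqref{bias}, Lemma \ref{urn}(d) and \eqref{der},
$$\E(\xi_rG_r/K_r\mid\mathcal F_r)\ls d^{-1}\E(G_r/K_r\mid\mathcal F_r).$$
Without the factors $\xi_r$, the sum defining $\rho_\tau$ is at most $1$. Hence $\E(\rho_\tau\mid\mathcal F_{\tau-1})\ls1/d$. As $\xi_\tau Q_\tau$ is $\mathcal F_{\tau-1}$-measurable, the terms with $\rho_\tau$ have total expectation $O(\mu/d)$. By \eqref{P}, the other terms have total expectation $O(\E\mathcal E+qd\sum h_\tau g_\tau)=O(\eta\sqrt\mu+q)$.
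\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
It remains to take account of $X_0$. Let $m_0=\sum\bar P_\tau i_\tau\hat I_\tau$. Apply \eqref{wt} with $r_\tau=g_\tau/d$, noting that $\sum r_\tau\hat h_\tau\hat\ell_\tau\ls nM^{-a}$ and $\sum r_\tau\hat h_\tau\ls M^{-a}/d$. The variables $\bar P_\tau i_\tau\psi_\tau$ are independent, so we get $\Var m_0\ls nM^{-a}/d$. By \eqref{P} and conditional independence,
$$\E\sum|P_\tau-\bar P_\tau|\hat I_\tau\ls\sqrt T M^{-a}/d.$$
The martingale $\sum(\xi_\tau-P_\tau)i_\tau\hat I_\tau$ has variance $\E X_0$ at most. Therefore
\begin{equation}\label{X0}
\E|m_0-\E X_0|\ls\sqrt{nM^{-a}/d}\ls\eta\sqrt\mu,\qquad \E|X_0-\E X_0|\ls\sqrt{nM^{-a}}.
\end{equation}

\emph{Case $\lambda>M^{-a/2}$.} Then $nM^{-a}\le\eta^2\mu$. The variable $X_0$ is $\mathcal G$-measurable. So, given $\mathcal G$, the law of $X^*$ is that of a sum of independent indicators with $m=X_0+m_1$ and $e=X_0+e_1$. By Lemma \ref{cond}, \eqref{X0} and $\E X^*-\lambda\E N=O(q)$,
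$$\E|m-\lambda N|\ls\eta\sqrt\mu,\qquad\E|e-q\lambda N|\ls\eta\max(1,\mu).$$
If $N=0$, then $X^*=0$. The event $0<N<n/\ln^2M$ is empty unless $n>\ln^2M$, so Theorem \ref{t2} bounds its probability by $O(\eta)$. On the remaining event apply Lemma \ref{cmp} with $r=dN\ge d$. We obtain $\TV(X^*,\Bin(dN,q))\ls\eta$. Theorem \ref{t2} lets us replace $N$ by $\Pi$.

\emph{Case $\lambda\le M^{-a/2}$.} Then $q\le\lambda\le\eta^2$. Lemma \ref{cond} gives $\E|m_1-\E X_1|\ls\eta\sqrt\mu$ and $\E e_1\ls\eta\max(1,\mu)$. Recall that $\E X_1\asymp\mu$. By Lemma \ref{cmp}, at cost $O(\eta)$ we may replace $X_1$ by a $\Po(\E X_1)$ variable independent of $\mathcal G$. By Lemma \ref{ind}(b) and \eqref{BH}, we may then replace $X_0$ by a mixed Poisson variable with parameter $m_0$. The sum has law $\Po(m_0+\E X_1)$. By \eqref{X0} and \eqref{BH}, this is within $O(\eta)$ of $\Po(\mu)$.

Finally, $\Bin(d\Pi,q)$ is within $q$ of $\Po(\lambda\Pi)$, which is within $\lambda\sqrt n/\sqrt\mu=\sqrt\lambda$ of $\Po(\mu)$.
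\end{proof}

\section{Concentration for the number of edges}
\begin{proof}[Proof of Theorem \ref{t5}]
By passing to subsequences and using symmetry, it suffices to treat two cases: $M_1\le M_2\to\infty$, and fixed degrees.

\emph{Growing degrees.} By Theorem \ref{t3},
$$\mu/n_1\asymp M_1^{1+a}\eps(M_1)/M\le M^a\eps(M)\to0.$$
So $\Theta=\min(\mu,n)$ for large $t$, where $n=n_2$. By Theorem \ref{t4} we may replace $X$ by $S=\Bin(d\Pi,q)$. This is compound Poisson with rate $n$ and jumps $\Bin(d,q)$. We have
$$-\ln\Pr(S=0)=n\bigl(1-(1-q)^d\bigr)\asymp\min(n,\mu).$$
This proves the criterion for $\Pr(X=0)\to1$. It also shows that $\Theta\to\infty$ is necessary for concentration.

With $\lambda=dq$, the mean of $S$ is $\mu$ and its variance is
$$\mu(1-q+\lambda)\sim\mu(1+\lambda)\sim\mu+\mu^2/n_1+\mu^2/n_2.$$
The third moment of a jump is $O(\lambda(1+\lambda)^2)$. So the Lyapunov ratio is $O(\sqrt{1/\mu+1/n})$, and so is $\sqrt{\Var S}/\mu$. When $\Theta\to\infty$, both normality and concentration follow.

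\emph{Fixed degrees.} Now $\Theta\asymp t$, so it suffices to prove part 3. Constants may depend on $D=\max(d_1,d_2)$. Let the vector $Z_t$ list the number of vertices, the numbers of vertices with each in-degree or out-degree at most $D$, and the numbers of edges with each pair of degrees at most $D$. Loops are included; by \eqref{exc} this changes $X$ by $O(1)$ in $L^1$.

The \emph{in-profile} of a vertex $v$ of in-degree at most $D$ is the multiset of out-degrees of the sources of its incoming edges, each truncated at $D+1$. Define out-profiles symmetrically. Extend $Z_t$ to a vector $Y_t$ by the numbers of vertices with each profile. All increments of $Y_t$ are bounded.

Call a step \emph{exceptional} if it repeats an existing edge from a vertex of out-degree at most $D$ to a vertex of in-degree at most $D$. This has conditional probability $O(1/t)$. So the number of parallel edges between such vertices is $O(\ln t)$ in $L^2$. Apart from these steps and edges, a counted object leaves its class when one of its vertices is selected. It then moves to a class with a larger degree or profile entry, or ceases to be counted.

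Order the coordinates as listed above, with vertex counts by degree, edge counts by the sum of the degrees, and profiles by size and then by sum. Each coordinate $y_t$ then satisfies
$$\E(y_{t+1}-y_t\mid\text{past})=U(Y'_t/t)-V(Y'_t/t)\,y_t/t+r_t,\qquad\|r_t\|_2\ls(\ln t)/t.$$
Here $Y'_t$ consists of the earlier coordinates, the functions $U,V$ are smooth, and $V\ge0$. The equations for $Z_t$ involve only $Z_t$.

We claim that $\|Y_t-ty\|_2\ls\sqrt t$ for a constant vector $y$. Suppose that this holds for $Y'_t$ with limit $y'$, and put $u_t=y_t-tU(y')/(1+V(y'))$. Since $V(y')\ge0$,
$$\E u_{t+1}^2\le\E u_t^2+C\sqrt{\E u_t^2/t}+C.$$
Hence $\E u_t^2\ls t$, and the claim follows by induction on the coordinates.

Outside exceptional steps, the increment of $Z_t$ is determined by the type and the profiles of the two chosen ends. Their laws are determined by $Y_t/t$. So the conditional covariance matrix of this increment converges in $L^1$ to a constant matrix $\Sigma$.

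Let $z$ be the limit of $Z_t/t$, and let $\mathsf A$ be the Jacobian of the drift of $Z_t$ at $z$. It is triangular with nonpositive diagonal. We have
$$Z_{t+1}-(t+1)z=(I+\mathsf A/t)(Z_t-tz)+D_{t+1}+r'_t,$$
where the $D_t$ are bounded martingale differences and $\E|r'_t|\ls(\ln t)/t$. The product
$$\prod_{r=s}^{t-1}(I+\mathsf A/r)=(t/s)^{\mathsf A}(I+O(1/s))$$
has norm $O((t/s)^{1/4})$. After iteration, the errors contribute $O(t^{1/4})$ in $L^1$, and each martingale term is $O(t^{1/4})$. Let $v$ be the coordinate vector corresponding to $X$. In this coordinate, the sum of the conditional variances divided by $t$ converges in probability to
$$\sigma^2=\int_0^1v^{\top}u^{-\mathsf A}\,\Sigma\,(u^{-\mathsf A})^{\top}v\,du.$$
Since $v^\top z=c_X$ by Theorem \ref{t3}, the martingale central limit theorem \cite[Corollary 3.1]{HH} gives the stated limit.

It remains to show $\sigma>0$. The values $c_X$ are positive and sum to at most $1$, so $0<c_X<1$. The increment of the edge count is an integer whose conditional mean tends to $c_X$. Therefore $v^\top\Sigma v\ge c_X(1-c_X)>0$. The integrand is continuous, nonnegative, and positive at $u=1$, so $\sigma>0$.
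\end{proof}

\begin{thebibliography}{99}
\bibitem{BA} A.-L. Barab\'asi, R. Albert, Emergence of scaling in random networks, Science 286 (1999), 509--512.
\bibitem{BH} A. D. Barbour, P. Hall, On the rate of Poisson convergence, Math. Proc. Cambridge Philos. Soc. 95 (1984), 473--480.
\bibitem{BBCS} N. Berger, C. Borgs, J. Chayes, A. Saberi, Asymptotic behavior and distributional limits of preferential attachment graphs, Ann. Probab. 42 (2014), 1--40.
\bibitem{BO} B. Bloem-Reddy, P. Orbanz, Preferential attachment and vertex arrival times, arXiv:1710.02159.
\bibitem{BBCR} B. Bollob\'as, C. Borgs, J. Chayes, O. Riordan, Directed scale-free graphs, Proc. SODA 2003, 132--139.
\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer, G. Tusn\'ady, The degree sequence of a scale-free random graph process, Random Structures Algorithms 18 (2001), 279--290.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. M. Liggett, Negative dependence and the geometry of polynomials, J. Amer. Math. Soc. 22 (2009), 521--567.
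\bibitem{CGS} L. H. Y. Chen, L. Goldstein, Q.-M. Shao, Normal Approximation by Stein's Method, Springer, 2011.
\bibitem{G} E. A. Grechnikov, The degree distribution and the number of edges between nodes of given degrees in directed scale-free graphs, arXiv:1408.2480.
\bibitem{G2} E. A. Grechnikov, The degree distribution and the number of edges between nodes of given degrees in the Buckley--Osthus model of a random web graph, arXiv:1108.4054.
\bibitem{HH} P. Hall, C. C. Heyde, Martingale Limit Theory and Its Application, Academic Press, 1980.
\bibitem{HW} Q. Hui, T. Wang, Hub neighbor-degree diagnostics for sparse random graphs, arXiv:2607.26624.
\bibitem{JW} S. Janson, L. Warnke, Preferential attachment without vertex growth: emergence of the giant component, arXiv:1904.11861.
\bibitem{KO} A. Krot, L. Ostroumova Prokhorenkova, Assortativity in generalized preferential attachment models, arXiv:1610.02819.
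\bibitem{LH} N. Litvak, R. van der Hofstad, Degree-degree correlations in random graphs with heavy-tailed degrees, arXiv:1202.3071.
\bibitem{PRR} E. Pek\"oz, A. R\"ollin, N. Ross, Degree asymptotics with rates for preferential attachment random graphs, arXiv:1108.5236.
\bibitem{RS} S. Resnick, G. Samorodnitsky, Asymptotic normality of degree counts in a preferential attachment model, arXiv:1504.07328.
\bibitem{R} N. Ross, Power laws in preferential attachment graphs and Stein's method for the negative binomial distribution, arXiv:1208.1558.
\bibitem{WR} T. Wang, S. Resnick, Asymptotic normality of in- and out-degree counts in a preferential attachment model, arXiv:1510.00290.
\bibitem{WR2} T. Wang, S. Resnick, Degree growth rates and index estimation in a directed preferential attachment model, arXiv:1808.01637.
\end{thebibliography}
\end{document}
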